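\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\einf}{ess\,inf}

\title{Medians, Level Sets, and Distance Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pasquariello and Uriarte-Tuero \cite{PU} showed that some negative power of
$\dist(\cdot,E)$ is a Muckenhoupt $A_\infty$ weight exactly when
$E\subset\R^n$ is median porous. They obtained this from a description of
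$BMO$ by differences of medians, and that description from a sparse
domination formula. We give a short proof of the first two results, for all
values of the parameters, with no stopping times, sparse families or
iteration. It rests on one inequality for level sets, which follows from the
intermediate value theorem and the Hardy--Littlewood maximal theorem. We also
reprove the sparse domination formula, by a single greedy selection of cubes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Quick overview}

For which sets $E\subset\R^n$ is $\dist(\cdot,E)^{-\alpha}$ a Muckenhoupt
weight for some $\alpha>0$? For the class $A_1$ the answer is weak porosity,
by work of Vasin \cite{Vas} on the circle and of Anderson, Lehrb\"ack, Mudarra
and V\"ah\"akangas \cite{ALMV} in $\R^n$. For $A_p$ with $1<p\le\infty$ the
answer is median porosity. This is the main theorem of Pasquariello and
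Uriarte-Tuero \cite{PU}; a closely related characterization was found
independently by G\'omez Vargas \cite{GV}. Median porous sets have since been
studied in connection with quasiconformal maps \cite{KV} and Hardy--Sobolev
inequalities \cite{MS}.

The difficult step is to show that a function belongs to $BMO$ as soon as two
fixed quantiles of it stay a bounded distance apart on all cubes. Our
observation is that this can be checked one level at a time. The paper
contains the following.

\begin{enumerate}
\item An inequality for level sets (Theorem~\ref{thm:level}). Its integral
over all levels is the median characterization of $BMO$
(Theorem~\ref{thm:BMO}).
\item A complete proof, based on that inequality, of the characterization of
$A_p$ distance weights (Theorem~\ref{thm:main}).
\item A separate short proof of the median sparse domination formula
(Theorem~\ref{thm:sparse}), which the first two items no longer need.
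\end{enumerate}

Apart from the explicit constants, Theorems \ref{thm:BMO}, \ref{thm:sparse}
and \ref{thm:main} are due to \cite{PU}; our contribution is the proofs. We do
not revisit the range of exponents or the Hardy--Sobolev inequalities that are
also studied there.

\subsection*{More detailed overview}

Given a measurable $f\colon Q\to\R$ on a cube $Q$ and $0\le s<1$, put
\[
M_s(f,Q)=\sup\big\{\lambda\in\R:\ |\{x\in Q: f(x)<\lambda\}|\le s|Q|\big\}.
\]
This is the upper $s$-median, and $M_0(f,Q)=\einf_Qf$. The next theorem
compares the set where $f$ lies beyond a level $\lambda$ with the set where
$f$ is close to $\lambda$.

\begin{theorem}\label{thm:level}
Fix $0<s<t<1$, a cube $Q_0$ and a measurable $f\colon Q_0\to\R$. Suppose that
$M_t(f,Q)-M_s(f,Q)\le K<\infty$ for all cubes $Q\subset Q_0$. Write
$m=M_s(f,Q_0)$ and
\[
A_\lambda=\{x\in Q_0:\ m<\lambda\le f(x)\ \text{ or }\ f(x)<\lambda\le m\},
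\qquad
B_\lambda=\{x\in Q_0:\ |f(x)-\lambda|\le K\}.
\]
Then
\begin{equation}\label{eq:level}
|A_\lambda|\le\frac{3^n}{t-s}\,|B_\lambda|\qquad\text{for every }\lambda\in\R,
\end{equation}
and consequently
\begin{equation}\label{eq:L1}
\frac1{|Q_0|}\int_{Q_0}|f-m|\,dx\le\frac{2\cdot3^n}{t-s}\,K.
\end{equation}
\end{theorem}

For $f$ defined on $\R^n$, set $\|f\|_{s,t}=\sup_Q[M_t(f,Q)-M_s(f,Q)]$.

\begin{theorem}[{\cite[Theorem 1.2]{PU}}]\label{thm:BMO}
For every measurable $f\colon\R^n\to\R$ and all $0<s<t<1$,
\begin{align}
\min(s,1-t)\,\|f\|_{s,t}&\le\|f\|_{BMO}\le\frac{4\cdot3^n}{t-s}\,\|f\|_{s,t},
\label{eq:BMO}\\
(1-t)\,\|f\|_{0,t}&\le\|f\|_{BLO}\le\Big(1+\frac{4\cdot3^n}{t}\Big)\|f\|_{0,t}.
\label{eq:BLO}
\end{align}
\end{theorem}

Local integrability is not assumed: when it fails, the middle terms are read
as $+\infty$. There is also a pointwise statement, in the line of the formulas
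of Lerner \cite{Ler} and Hyt\"onen \cite{Hyt}.

\begin{theorem}[{\cite[Theorem 1.1]{PU}}]\label{thm:sparse}
Fix $0<s<t<1$ and put $k=\lceil n/(t-s)\rceil$. Every measurable
$f\colon Q_0\to\R$ admits a $2^{-n}(t-s)$-sparse family $\mc S$ of cubes
contained in $Q_0$ for which
\[
|f(x)-M_s(f,Q_0)|\le2(k+1)\sum_{Q\in\mc S}[M_t(f,Q)-M_s(f,Q)]\chi_Q(x)
\quad\text{for a.e. }x\in Q_0.
\]
\end{theorem}

We turn to sets. A cube is \emph{$E$-free} if it is disjoint from $E$.

\begin{definition}[\cite{PU}]\label{def:porous}
Let $Q$ be a cube meeting $E$. For $0<s<1$, call a finite family of pairwise
disjoint $E$-free dyadic subcubes of $Q$ an \emph{$s$-filling} if its total
volume is at least $(1-s)|Q|$. Let $\mc V_s(Q)$ be the supremum, over all
$s$-fillings, of the volume of the smallest cube in the filling. Let
$\mc V_1(Q)$ be the largest volume of an $E$-free dyadic subcube of $Q$. These
numbers are $0$ if there is no such filling or subcube.

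Given $0<s<t\le1$ and $0<\delta<1$, the set $E$ is \emph{$(s,t,\delta)$-median
porous} if each cube $Q$ meeting $E$ has an $s$-filling by cubes of volume at
least $\delta\mc V_t(Q)$. It is \emph{median porous} if this holds for some
$s,t,\delta$.
\end{definition}

The main theorem reads as follows.

\begin{theorem}[{\cite[Theorem 1.7]{PU}}]\label{thm:main}
For $\emptyset\ne E\subset\R^n$ and $1<p\le\infty$, the following are
equivalent.
\begin{enumerate}
\item[(a)] $E$ is median porous.
\item[(b)] For all $0<s<t<1$, $E$ is $(s,t,\delta)$-median porous for some
$\delta$.
\item[(c)] $\log\dist(\cdot,E)\in BMO$.
\item[(d)] $\dist(\cdot,E)^{-\alpha}\in A_p$ for some $\alpha>0$.
\end{enumerate}
\end{theorem}

\subsection*{Outline of the article}
Section~\ref{sec:prelim} collects the three classical facts that we quote and
the properties of medians that we need. Section~\ref{sec:level} proves
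Theorems \ref{thm:level} and \ref{thm:BMO}, and Section~\ref{sec:history}
relates the argument to earlier ones. Theorem~\ref{thm:sparse} is proved in
Section~\ref{sec:sparse} and Theorem~\ref{thm:main} in Section~\ref{sec:sets}.
The proof of the main theorem does not use Sections \ref{sec:history} and
\ref{sec:sparse}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Definitions}

A cube is a product of $n$ intervals $[a_i,a_i+l)$, and $l(Q)$ is its side
length. We write $\mc D(Q)$ for the cubes obtained from $Q$ by repeated
bisection, $Q$ included, and $\ang f_Q$ for the mean of $f$ over $Q$. As
usual,
\[
\|f\|_{BMO}=\sup_Q\ang{|f-\ang f_Q|}_Q,\qquad
\|f\|_{BLO}=\sup_Q\big(\ang f_Q-\einf_Qf\big).
\]
A locally integrable $w$, positive a.e., belongs to $A_p$ for $1<p<\infty$ if
$\sup_Q\ang w_Q\ang{w^{-1/(p-1)}}_Q^{p-1}<\infty$. It belongs to $A_\infty$ if
$\sup_Q\ang w_Q\exp(-\ang{\log w}_Q)<\infty$.

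We quote only the following textbook results; see, for instance, \cite{GR}.

\begin{proposition}\label{prop:classical}
Let $B\subset\R^n$ be measurable.
\begin{enumerate}
\item \textup{(Lebesgue density theorem.)} For a.e.\ $x$, the ratio
$|B\cap Q|/|Q|$ tends to $\chi_B(x)$ as the cubes $Q\ni x$ shrink to $x$.
\item \textup{(Maximal theorem.)} For $\theta>0$, the union of all cubes $Q$
with $|B\cap Q|\ge\theta|Q|$ has measure at most $3^n\theta^{-1}|B|$.
\item Given $1<p\le\infty$ and a measurable $w\colon\R^n\to[0,\infty]$, we
have $\log w\in BMO$ if and only if $w^\alpha\in A_p$ for some $\alpha>0$.
\end{enumerate}
\end{proposition}

\subsection{Median Values}

Fix $f$ and $0<s<t<1$. The distribution function
\[
F_Q(\lambda)=\frac{|\{x\in Q:f(x)<\lambda\}|}{|Q|}
\]
is nondecreasing and left continuous, with limits $0$ and $1$ at $-\infty$ and
$+\infty$. Hence $M_s(f,Q)$ is finite and
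\begin{equation}\label{eq:galois}
\lambda\le M_s(f,Q)\iff F_Q(\lambda)\le s.
\end{equation}
Define the \emph{median interval} and the \emph{core} of $Q$ by
\[
I(Q)=[M_s(f,Q),M_t(f,Q)],\qquad C(Q)=\{x\in Q:f(x)\in I(Q)\}.
\]

\begin{proposition}\label{prop:medians}
With this notation, the following hold.
\begin{enumerate}
\item $|\{x\in Q:f(x)<M_s(f,Q)\}|\le s|Q|\le|\{x\in Q:f(x)\le M_s(f,Q)\}|$.
\item $|C(Q)|\ge(t-s)|Q|$.
\item For $c\in\R$, we have $(1-t)(M_t(f,Q)-c)_+\le\ang{(f-c)_+}_Q$ and
$s(c-M_s(f,Q))_+\le\ang{(c-f)_+}_Q$.
\item If $f>0$ a.e., then $M_s(f,Q)>0$ and $M_s(\log f,Q)=\log M_s(f,Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), use \eqref{eq:galois} at $\lambda=M_s(f,Q)$ and as $\lambda$
decreases to $M_s(f,Q)$. Parts (2) and (3) follow from (1), applied with both
$s$ and $t$. For (4), \eqref{eq:galois} shows that $\lambda\le M_s(\log f,Q)$
exactly when $e^\lambda\le M_s(f,Q)$.
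\end{proof}

\subsection{Sparse Families}

A family $\mc S$ of cubes is \emph{$\eta$-sparse} if one can choose pairwise
disjoint measurable sets $G_Q\subset Q$, $Q\in\mc S$, with $|G_Q|\ge\eta|Q|$.
We need nothing about such families beyond this definition.

\section{Level Set Bounds}\label{sec:level}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Fix $\lambda$. For $x\in A_\lambda$, shrink $Q_0$ towards $x$ through the
nested cubes
\[
Q^r=x+r(Q_0-x),\qquad 0<r\le1.
\]
They contain $x$ and lie in $Q_0$, and $\varphi(r)=F_{Q^r}(\lambda)$ is
continuous in $r$. By \eqref{eq:galois} and the density theorem, for a.e.\
$x\in A_\lambda$ we have
\[
\varphi(1)>s,\ \ \varphi(0+)=0\quad\text{if }\lambda>m,
\qquad\qquad
\varphi(1)\le s,\ \ \varphi(0+)=1\quad\text{if }\lambda\le m.
\]
In both cases $s<\varphi(r)\le t$ for some $r$, and then $\lambda\in I(Q^r)$
by \eqref{eq:galois}. This interval has length at most $K$, so
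$C(Q^r)\subset B_\lambda$. By Proposition~\ref{prop:medians}(2),
\[
|B_\lambda\cap Q^r|\ge(t-s)|Q^r|.
\]
Thus almost every point of $A_\lambda$ lies in a cube where $B_\lambda$ has
density at least $t-s$, and the maximal theorem gives \eqref{eq:level}.

A given $x\in Q_0$ belongs to $A_\lambda$ for an interval of $\lambda$ of
length $|f(x)-m|$, and to $B_\lambda$ for an interval of length $2K$. So
integrating \eqref{eq:level} over $\lambda\in\R$ gives \eqref{eq:L1}, by
Tonelli's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BMO}]
The left inequalities are Proposition~\ref{prop:medians}(3): add its two
estimates with $c=\ang f_Q$ for \eqref{eq:BMO}, and use the first with
$c=\einf_Qf$ for \eqref{eq:BLO}. The right inequality in \eqref{eq:BMO}
follows from \eqref{eq:L1}, because
$\ang{|f-\ang f_Q|}_Q\le2\ang{|f-m|}_Q$ for any constant $m$. For the right
inequality in \eqref{eq:BLO}, apply \eqref{eq:L1} with $s=t/2$,
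$m=M_{t/2}(f,Q)$ and $K=\|f\|_{0,t}\ge\|f\|_{t/2,t}$:
\[
\ang f_Q-\einf_Qf\le\ang{|f-m|}_Q+\big(m-\einf_Qf\big)
\le\frac{4\cdot3^n}{t}K+K.\qedhere
\]
\end{proof}

\begin{remark}
The factor $(t-s)^{-1}$ in \eqref{eq:L1} has the right order. For $f(x)=x_1$
one can take $K=(t-s)l(Q_0)$, while the left side is at least $l(Q_0)/4$.
\end{remark}

\begin{remark}
Inequality \eqref{eq:level} also contains the John--Nirenberg inequality, by
the usual hole-filling trick. Take $K>0$, $\Lambda=3^n/(t-s)$ and
$v_j=|\{x\in Q_0:|f(x)-m|\ge3jK\}|$. Adding the two instances of
\eqref{eq:level} with $\lambda=m\pm(3j+\frac32)K$ gives
$v_{j+1}\le\Lambda(v_j-v_{j+1})$. Hence
$v_j\le(\Lambda/(1+\Lambda))^j|Q_0|$.
\end{remark}

\section{Comparison to Previous Work}\label{sec:history}

When $t-s>1/2$, the $BMO$ characterization follows from the theorem of John
\cite{John} and Str\"omberg \cite{Str}, as explained in \cite[Section 4]{PU}.
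For general $s$ and $t$, the proof in \cite{PU} has four stages:
\begin{enumerate}
\item Two stopping-time constructions, one for upward and one for downward
oscillation, are iterated with geometric decay of measure.
\item The jumps of the medians between dyadic cubes and their parents are
estimated along chains of non-dyadic cubes.
\item The resulting families are merged using H\"anninen's theorem \cite{Han}
that sparse and Carleson families of general sets coincide.
\item The pointwise bound is integrated.
\end{enumerate}
Section~\ref{sec:level} replaces all four by the proof of
Theorem~\ref{thm:level}.

G\'omez Vargas \cite{GV} argues geometrically with the sizes of the pores of
$E$. According to \cite[Section 7]{PU}, his condition falls under the case
$t=1-s$, $s<(1+2^n)^{-1}$, of median porosity. Goksan and Uriarte-Tuero
\cite{GU} prove a one-sided analogue of Theorem~\ref{thm:BMO} on the line, by
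first establishing a John--Nirenberg inequality through an iterated
decomposition. Parabolic analogues appear in \cite{Par} and in work of Lahdelma
and V\"ah\"akangas \cite{LV}, who use stopping times and chains. The one-sided
and parabolic settings have difficulties of their own, and we make no claim
about them.

The tools in Section~\ref{sec:level} are old. Finding by continuity a cube in
which a set has prescribed density is the idea of the covering lemma of Mateu,
Mattila, Nicolau and Orobitg \cite{MMNO}, and it is familiar from proofs of
Gustin's boxing inequality \cite{Gus}. Korenovskyy, Lerner and Stokolos
\cite{KLS} applied that lemma to level sets in their work on the
Gurov--Reshetnyak condition. Bennett, DeVore and Sharpley \cite{BDS} derived
the John--Nirenberg inequality from a covering of level sets. Closest in
spirit to \eqref{eq:level} is the approach of Cwikel, Sagher and Shvartsman
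\cite{CSS} to the John--Str\"omberg theorem, which compares the measures of
two tails of $f$ with that of the band between them. What we add is the use of
a density in the window $(s,t]$. It places $\lambda$ in the median interval
and so forces the core of the cube into $B_\lambda$. To our knowledge,
Theorem~\ref{thm:BMO} has not been proved this way before.

Two ideas below come from \cite{PU} and are reproved here. They are the chain
of cubes in Lemma~\ref{lem:chain} (see \cite[Lemma 5.1]{PU}, which credits
\cite{ALMV}) and the comparison of pores with medians in
Proposition~\ref{prop:pores} (see \cite[Proposition 7.2]{PU}). The selection
rule in Section~\ref{sec:sparse} differs from the stopping rules of
\cite{Ler,Hyt,PU}. It treats both directions of oscillation at once, and the
selected cubes are sparse simply because their cores are disjoint.

\section{Proof of Theorem \ref{thm:sparse}}\label{sec:sparse}

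For $P\in\mc D(Q_0)$, let $\widehat P$ be its dyadic parent, with
$\widehat{Q_0}=Q_0$. Recall that $k=\lceil n/(t-s)\rceil$.

\begin{lemma}\label{lem:chain}
For each $P\in\mc D(Q_0)$ there are an interval
$J(P)\supset I(P)\cup I(\widehat P)$ and a cube $P^*$ with
$P\subset P^*\subset\widehat P$ such that $|J(P)|\le(k+1)|I(P^*)|$.
\end{lemma}

\begin{proof}
The case $P=Q_0$ is trivial. Otherwise, dilate $P$ about the corner it shares
with $\widehat P$ to get cubes
$P=P_0\subset P_1\subset\dots\subset P_k=\widehat P$ with
$|P_j|=2^{nj/k}|P|$. Then
\[
|F_{P_j}(\lambda)-F_{P_{j-1}}(\lambda)|
\le\frac{|P_j\setminus P_{j-1}|}{|P_j|}=1-2^{-n/k}\le t-s
\qquad\text{for all }\lambda.
\]
By \eqref{eq:galois}, $M_s(f,P_j)\le M_t(f,P_{j-1})$ and
$M_s(f,P_{j-1})\le M_t(f,P_j)$. That is, $I(P_j)$ meets $I(P_{j-1})$. So
$J(P)=\bigcup_jI(P_j)$ is an interval, and we let $P^*$ be a cube $P_j$ with
the longest median interval.
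\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Go through $\mc D(Q_0)$ from larger cubes to smaller ones. Select $P$ if
$I(P)$ is disjoint from $I(R)$ for every previously selected $R\supsetneq P$.
Call the selected family $\mc F$, and put $\mc S=\{P^*:P\in\mc F\}$. Then
$Q_0\in\mc F$, and
\begin{equation}\label{eq:greedy}
\text{for every }P\in\mc D(Q_0)\text{ there is }R\in\mc F
\text{ with }R\supset P\text{ and }I(R)\cap I(P)\ne\emptyset.
\end{equation}

\emph{Sparseness.} Two distinct cubes of $\mc F$ are disjoint or have disjoint
median intervals. Either way their cores are disjoint. For $Q\in\mc S$, pick
$P\in\mc F$ with $P^*=Q$ and set $G_Q=C(P)$. These sets are pairwise disjoint,
and $|G_Q|\ge(t-s)|P|\ge2^{-n}(t-s)|Q|$.

\emph{Domination.} Apply the density theorem to the sets $\{f<q\}$ with $q$
rational. By \eqref{eq:galois}, for a.e.\ $x\in Q_0$ both endpoints of $I(P)$
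tend to $f(x)$ as the dyadic cubes $P\ni x$ shrink. Fix such an $x$. Let
$Q_0=R_0\supsetneq R_1\supsetneq\cdots$ be the finite or infinite list of
selected cubes containing $x$, and put $U=\bigcup_iJ(R_i)$.

For $i\ge1$, \eqref{eq:greedy} applied to $\widehat{R_i}$ shows that $J(R_i)$
meets $J(R_j)$ for some $j<i$. Hence $U$ is an interval, and it contains
$M_s(f,Q_0)$. By \eqref{eq:greedy} again, $U$ meets $I(P)$ for every dyadic
$P\ni x$, so $f(x)$ lies in the closure of $U$. Therefore
\[
|f(x)-M_s(f,Q_0)|\le\sum_i|J(R_i)|\le(k+1)\sum_i|I(R_i^*)|
\le2(k+1)\sum_{Q\in\mc S}|I(Q)|\chi_Q(x).
\]
The last step holds because $x\in R_i^*$ and $|R_i|\le|R_i^*|\le2^n|R_i|$, so
that a given cube equals $R_i^*$ for at most two indices $i$.
\end{proof}

\section{Applications to Subsets of $\R^n$}\label{sec:sets}

Fix a nonempty $E\subset\R^n$ and write $d=\dist(\cdot,E)$. For a cube $Q$
meeting $E$, put $\mc L_s(Q)=\mc V_s(Q)^{1/n}$, which is nondecreasing in
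$s\in(0,1]$. For $\ell>0$, let $H_\ell(Q)$ be the union of the $E$-free cubes
in $\mc D(Q)$ of side length at least $\ell$. It is the disjoint union of the
finitely many maximal ones. Dyadic side lengths accumulate only at $0$, so a
positive supremum in Definition~\ref{def:porous} is attained. Thus, for
$\ell>0$ and $0<s<1$,
\begin{equation}\label{eq:H}
\ell\le\mc L_s(Q)\iff|H_\ell(Q)|\ge(1-s)|Q|.
\end{equation}
For the same reason, $E$ is $(s,t,\delta)$-median porous exactly when
\begin{equation}\label{eq:porous}
\mc L_s(Q)>0\quad\text{and}\quad\mc L_t(Q)\le\delta^{-1/n}\mc L_s(Q)
\qquad\text{for all cubes $Q$ meeting $E$.}
\end{equation}

\begin{proposition}\label{prop:pores}
Let $0<s<t<1$ and let $Q$ be a cube.
\begin{enumerate}
\item If $Q$ meets $E$, then
$M_s(d,Q)\le2\sqrt n\,\mc L_s(Q)$ and
$\mc L_s(Q)\le\dfrac{2n}{t-s}\,M_t(d,Q)$.
\item If $Q$ is $E$-free, then $M_s(d,Q)>0$ and
$M_t(d,Q)\le(1+2n^{3/2}/s)\,M_s(d,Q)$.
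\end{enumerate}
\end{proposition}

\begin{proof}
On an $E$-free cube $P$ we have $d\ge\dist(\cdot,\partial P)$. Since $P$ has
$2n$ faces,
\begin{equation}\label{eq:layer}
|\{x\in P:d(x)<\varepsilon\,l(P)\}|\le2n\varepsilon|P|
\qquad\text{for all }\varepsilon>0.
\end{equation}

(1) For the first inequality we may assume that
$\ell=M_s(d,Q)/(2\sqrt n)$ is positive. Let $x\in Q$ satisfy
$d(x)\ge2\sqrt n\,\ell$. As $Q$ meets $E$, this forces $l(Q)\ge2\ell$, so $x$
lies in some $P\in\mc D(Q)$ with $\ell\le l(P)<2\ell$. The diameter of $P$ is
less than $d(x)$, so $P$ is $E$-free and $x\in H_\ell(Q)$. By
Proposition~\ref{prop:medians}(1), such points $x$ have measure at least
$(1-s)|Q|$. Now \eqref{eq:H} gives $\ell\le\mc L_s(Q)$.

For the second inequality we may assume that $\ell=\mc L_s(Q)$ is positive.
Put $\varepsilon=(t-s)/(2n)$. Summing \eqref{eq:layer} over the maximal cubes
of $H_\ell(Q)$ and using \eqref{eq:H}, we get
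\[
|\{x\in Q:d(x)<\varepsilon\ell\}|\le|Q\setminus H_\ell(Q)|+2n\varepsilon|Q|
\le t|Q|.
\]
Hence $\varepsilon\ell\le M_t(d,Q)$.

(2) Taking $P=Q$ and $\varepsilon=s/(2n)$ in \eqref{eq:layer} gives
$M_s(d,Q)\ge s\,l(Q)/(2n)$. Since $d$ is $1$-Lipschitz,
$M_t(d,Q)-M_s(d,Q)\le\sqrt n\,l(Q)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equivalence of (c) and (d) is Proposition~\ref{prop:classical}(3) with
$w=1/d$, and (b) trivially implies (a). Below, $\lesssim$ hides constants that
do not depend on the cube.

(a)$\Rightarrow$(c). Condition \eqref{eq:porous} persists when $t$ is lowered,
so we may assume $t<1$. Let $\sigma=(s+t)/2$. If $Q$ meets $E$, then
Proposition~\ref{prop:pores}(1) and \eqref{eq:porous} give
\[
M_t(d,Q)\lesssim\mc L_t(Q)\lesssim\mc L_s(Q)\lesssim M_\sigma(d,Q),
\qquad\text{with }\mc L_s(Q)>0.
\]
Together with Proposition~\ref{prop:pores}(2), this shows that
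$M_\sigma(d,Q)>0$ and $M_t(d,Q)\lesssim M_\sigma(d,Q)$ for every cube $Q$. By
the first of these facts, $\{d=0\}$ has density at most $\sigma<1$ in every
cube. It is therefore a null set, and $\log d$ is finite a.e. By the second
fact and Proposition~\ref{prop:medians}(4), $\|\log d\|_{\sigma,t}<\infty$.
Theorem~\ref{thm:BMO} now gives $\log d\in BMO$.

(c)$\Rightarrow$(b). Given $0<s<t<1$, let $\tau=(1+t)/2$. We have $d>0$ a.e.,
and $\|\log d\|_{s,\tau}<\infty$ by \eqref{eq:BMO}. By
Propositions~\ref{prop:medians}(4) and \ref{prop:pores}(1), every cube $Q$
meeting $E$ satisfies
\[
\mc L_t(Q)\lesssim M_\tau(d,Q)\lesssim M_s(d,Q)\lesssim\mc L_s(Q),
\qquad\text{with }M_s(d,Q)>0.
\]
This is \eqref{eq:porous} for a sufficiently small $\delta$.
\end{proof}

\begin{thebibliography}{MMNO}

\bibitem[ALMV]{ALMV}
T.~C. Anderson, J.~Lehrb\"ack, C.~Mudarra and A.~V. V\"ah\"akangas,
\emph{Weakly porous sets and Muckenhoupt $A_p$ distance functions},
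arXiv:2209.06284.

\bibitem[BDS]{BDS}
C.~Bennett, R.~A. DeVore and R.~Sharpley, \emph{Weak-$L^\infty$ and BMO},
Ann. of Math. \textbf{113} (1981), 601--611.

\bibitem[CSS]{CSS}
M.~Cwikel, Y.~Sagher and P.~Shvartsman, \emph{A new look at the
John--Nirenberg and John--Str\"omberg theorems for BMO. Lecture notes},
arXiv:1011.0766.

\bibitem[GR]{GR}
J.~Garc\'ia-Cuerva and J.~L. Rubio de Francia, \emph{Weighted norm
inequalities and related topics}, North-Holland, 1985.

\bibitem[GU]{GU}
A.~C. Goksan and I.~Uriarte-Tuero, \emph{One-sided median porous sets and
one-sided Muckenhoupt distance functions}, arXiv:2607.01167.

\bibitem[GV]{GV}
I.~G\'omez Vargas, \emph{New characterizations of Muckenhoupt $A_p$ distance
weights for $p>1$}, arXiv:2507.18805.

\bibitem[Gus]{Gus}
W.~Gustin, \emph{Boxing inequalities}, J. Math. Mech. \textbf{9} (1960),
229--239.

\bibitem[H\"an]{Han}
T.~S. H\"anninen, \emph{Equivalence of sparse and Carleson coefficients for
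general sets}, Ark. Mat. \textbf{56} (2018), 333--339.

\bibitem[Hyt]{Hyt}
T.~P. Hyt\"onen, \emph{The $A_2$ theorem: remarks and complements},
arXiv:1212.3840.

\bibitem[Joh]{John}
F.~John, \emph{Quasi-isometric mappings}, Seminari 1962/63 Anal. Alg. Geom. e
Topol., vol.~2, Ist. Naz. Alta Mat., Rome, 1965, 462--473.

\bibitem[KV]{KV}
T.~Kilpel\"ainen and A.~V. V\"ah\"akangas, \emph{Median porosity is
quasiconformally invariant}, arXiv:2606.05034.

\bibitem[KLS]{KLS}
A.~A. Korenovskyy, A.~K. Lerner and A.~M. Stokolos, \emph{A note on the
Gurov--Reshetnyak condition}, arXiv:math/0205001.

\bibitem[LV]{LV}
H.~Lahdelma and A.~V. V\"ah\"akangas, \emph{Parabolic reverse median
inequalities, Muckenhoupt classes and BMO}, arXiv:2612.31194.

\bibitem[Ler]{Ler}
A.~K. Lerner, \emph{A pointwise estimate for the local sharp maximal function
with applications to singular integrals}, Bull. London Math. Soc.
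\textbf{42} (2010), 843--856.

\bibitem[MS]{MS}
D.~Maldonado and J.~Soria, \emph{Weighted estimates for fractional integrals
with distances to bounded median porous sets and applications to
Hardy--Sobolev inequalities}, arXiv:2607.03769.

\bibitem[MMNO]{MMNO}
J.~Mateu, P.~Mattila, A.~Nicolau and J.~Orobitg, \emph{BMO for nondoubling
measures}, Duke Math. J. \textbf{102} (2000), 533--565.

\bibitem[New]{Par}
\emph{New median characterization of parabolic BMO with time lag and its
application to characterizing parabolic Muckenhoupt distance functions via
parabolic median porosity}, preprint, arXiv:2612.34954.

\bibitem[PU]{PU}
M.~Pasquariello and I.~Uriarte-Tuero, \emph{Medians, oscillations, and
distance functions}, arXiv:2507.21020.

\bibitem[Str]{Str}
J.-O. Str\"omberg, \emph{Bounded mean oscillation with Orlicz norms and
duality of Hardy spaces}, Indiana Univ. Math. J. \textbf{28} (1979), 511--544.

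\bibitem[Vas]{Vas}
A.~V. Vasin, \emph{The limit set of a Fuchsian group and Dyn'kin's lemma},
Zap. Nauchn. Sem. POMI \textbf{303} (2003).

\end{thebibliography}

\end{document}
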